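# A short proof of existence and Borel summability for strongly dissipative forced equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gentile, Bartuccelli and Deane proved that $\varepsilon\ddot x+\dot x+\varepsilon g(x)=\varepsilon f(\omega t)$ has a quasi-periodic solution which is analytic in $\varepsilon$ on a domain tangent to the imaginary axis, and Borel summable when the forcing is periodic. We derive both results from one elementary induction. Ordering the perturbation by Fourier degree writes the solution as a geometrically convergent series of rational functions of $1/\varepsilon$, and Cauchy's formula gives its Borel transform term by term. The proof also gives the optimal Gevrey remainder bound for Diophantine frequencies.

## 1. The problem and previous results

Consider
$$\varepsilon\ddot x+\dot x+\varepsilon g(x)=\varepsilon f(\omega t)\tag{1}$$
under the following hypotheses, where $|\nu|=|\nu_1|+\dots+|\nu_d|$.

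- **(H1)** $f(\psi)=\sum_{\nu\in\mathbb Z^d}f_\nu e^{i\nu\cdot\psi}$ is real analytic on $\mathbb T^d$.
- **(H2)** $g$ is real analytic near $c\in\mathbb R$, with $g(c)=f_0$ and $a:=g'(c)\ne0$.
- **(H3)** $\omega\in\mathbb R^d$ satisfies $|\omega\cdot\nu|\ge C_0|\nu|^{-\tau}$ for all $\nu\ne0$, where $C_0>0$ and $\tau\ge1$.

Requiring $\tau\ge1$ loses nothing, since increasing $\tau$ weakens (H3). Periodic forcing is the case $d=1$, $\tau=1$. The model case is $g(x)=x^2$ with $f_0>0$ and $c=\sqrt{f_0}$.

Gentile, Bartuccelli and Deane [1] proved the following (we use the numbering of the arXiv version).

- For periodic forcing and small $\varepsilon$, there is a unique periodic solution with a formal expansion starting at $c$, and it is Borel summable (Theorems 1 and 2).
- For Diophantine $\omega$, there is a quasi-periodic solution with frequency $\omega$. It is analytic in $\varepsilon$ on a domain $\mathcal D_R$ containing two discs tangent to the imaginary axis at $0$ (Theorem 3).

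They treat $g(x)=x^2$ first and general $g$ in their Section 7. The proofs use tree expansions, Nevanlinna's theorem [8] and a multiscale resummation.

The simplest later proofs known to me treat the two results separately.

**Existence and analyticity.** Calleja, Celletti and de la Llave [4] construct an approximate solution by expansion in $\varepsilon$, and then apply a contraction argument around it. They obtain parabolic domains and allow subexponentially small divisors. Corsi, Feola and Gentile [5] obtain a domain with higher-order tangency, by counting lines in trees without multiscale analysis. For real $\varepsilon$, existence needs no Diophantine condition; see Gentile and Vaia [6] and, for a fixed point approach, Wang and de la Llave [7].

**Borel summability.** The authors of [1] simplified the periodic case in [2], by estimating convolutions of Borel transforms along trees. Using multiscale analysis, they also proved Borel summability for $d=2$, $\tau=1$. In that case their bound on the Borel transform is $C_1e^{C_2|p|^2}$, and they note that their argument does not give an exponential bound.

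Local attractivity and uniqueness for $a>0$ are studied in [3].

## 2. The theorem and what is new

Fix $\sigma>0$ with $f_\nu=O(e^{-3\sigma|\nu|})$. Let $\mathcal A$ be the Banach space of functions on $\mathbb T^d$ with
$$\|v\|=\sum_\nu|v_\nu|e^{\sigma|\nu|}<\infty .$$
Its elements are analytic, and $\|vw\|\le\|v\|\|w\|$. The operators $D=\omega\cdot\partial_\psi$ and $D^2$ are bounded from $\mathcal A$ to $C(\mathbb T^d)$.

**Theorem.** *Assume (H1)–(H3). There are positive constants $K,C,r$ with the following properties.*

**(a) Existence.** *On the pair of discs $|\operatorname{Re}\varepsilon^{-1}|>K$ there is a holomorphic function $\varepsilon\mapsto X(\varepsilon)\in\mathcal A$ such that $x(t)=X(\varepsilon)(\omega t)$ solves (1). It is real for real $\varepsilon$, and $\|X(\varepsilon)-c\|\le C|\varepsilon|$.*

**(b) Laplace representation and asymptotics.** *There is a smooth function $b:\mathbb R\to\mathcal A$ such that*
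$$X(\varepsilon)=\frac1\varepsilon\int_0^{\pm\infty}e^{-p/\varepsilon}\,b(p)\,dp\qquad\text{for }\pm\operatorname{Re}\varepsilon^{-1}>K.\tag{2}$$
*Put $X_k=b^{(k)}(0)$. Then $X_0=c$, the series $\sum_k\varepsilon^kX_k(\omega t)$ solves (1) formally, and $\|X_k\|\le C^{k+1}k!^\tau$. For all $N\ge0$,*
$$\Big\|X(\varepsilon)-\sum_{k<N}\varepsilon^kX_k\Big\|\le C^{N+1}N!^{\tau}|\varepsilon|^N\qquad\text{for }|\operatorname{Re}\varepsilon^{-1}|\ge K+1.\tag{3}$$

**(c) Borel summability.** *If $\tau=1$, in particular for periodic forcing, then $b$ extends holomorphically to a strip around $\mathbb R$, where $\|b(p)\|\le Ce^{K|\operatorname{Re}p|}$. Thus $\sum_kX_kp^k/k!$ converges to $b$ near $0$, and by (2) the formal solution is Borel summable with sum $X$.*

**(d) Uniqueness.** *There is only one formal solution with leading term $c$ and smooth coefficients bounded on $\mathbb R$. For small real $\varepsilon\neq0$, the solution in (a) is the only real solution with $|x(t)-c|\le r$ for all $t\in\mathbb R$.*

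The main contribution is the proof. Parts (a)–(c) all follow from one estimate, Lemma 2, which is an induction on a scalar inequality.

- Compared with [4], there is no approximate solution to construct and no fixed point argument. Analyticity in $\varepsilon$ is the uniform convergence of a series of rational functions.
- Compared with [1, 2, 5], there are no trees, no multiscale analysis and no separate treatment of the zero Fourier mode.
- Borel summability takes one further contour integral. It needs neither Nevanlinna's theorem nor any prior study of the formal series.

Two conclusions also appear to be new. The remainder bound (3) has $N!^\tau$, where [1, Section 6] states $N!^{2\tau}$. For $d=2$, $\tau=1$, part (c) replaces the bound $e^{C_2|p|^2}$ of [2] by an exponential one.

Some of the ideas have precedents. Using the Fourier degree as the perturbation order is a classical device in celestial mechanics, going back to Poincaré [9]. The induction is a form of Cauchy's majorant method. Keeping $a$ in the linear operator, and pairing its large inverse with small terms, is done in [4, 5]. Trigonometric polynomial structure is used for Gevrey estimates in a different problem in [10]. The observation here is that, in this ordering, the $n$-th term is controlled *all the way around its poles* by the same estimate that proves convergence.

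## 3. Proof

### 3.1. A series of rational functions

Put $\gamma=1/\varepsilon$ and $x(t)=c+u(\omega t)$, and write
$$g(c+u)=f_0+au+G(u),\qquad G(u)=\sum_{j\ge2}g_ju^j .$$
Choose $\rho,H>0$ so that this expansion is valid for $|u|\le2\rho$ and $\sum_j|g_j|z^j\le Hz^2$ for $0\le z\le\rho$. It suffices to solve
$$Lu=f-f_0-G(u),\qquad L=D^2+\gamma D+a.\tag{4}$$

Let $s_\nu=\omega\cdot\nu$. The operator $L$ multiplies the $\nu$-th Fourier coefficient by $P_\nu=a-s_\nu^2+i\gamma s_\nu$. Thus $P_0=a$, and for $\nu\ne0$,
$$P_\nu=is_\nu(\gamma-iy_\nu),\qquad y_\nu=\frac a{s_\nu}-s_\nu\in\mathbb R .$$
By (H3), $|y_\nu|\le B|\nu|^\tau$ with $B=|a|/C_0+\max_j|\omega_j|$. So for $|\nu|\le n$, the function $P_\nu(\gamma)$ can vanish only on the vertical segment
$$I_n=[-iBn^\tau,\ iBn^\tau].$$

Let $F_n=\sum_{|\nu|=n}f_\nu e^{i\nu\cdot\psi}$. Define $u_1,u_2,\dots$ by
$$u_n=L^{-1}(F_n-G_n),\qquad G_n=\sum_{j\ge2}g_j\sum_{\substack{n_1+\dots+n_j=n\\ n_1,\dots,n_j\ge1}}u_{n_1}\cdots u_{n_j}.\tag{5}$$
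The sum $G_n$ is finite and involves only $u_1,\dots,u_{n-1}$. By induction, *$G_n$ and $u_n$ contain only modes $|\nu|\le n$, and their Fourier coefficients are rational functions of $\gamma$ with no poles in $\mathbb C\setminus I_n$.*

### 3.2. The estimate

Set
$$A=\sum_{\nu\ne0}e^{2\sigma|\nu|}|f_\nu|\frac{1+|y_\nu|}{|s_\nu|},\qquad M=\max\Big\{1,\frac3{|a|}\Big\},\qquad K=\max\Big\{1,\frac{2A}\rho,4AHM\Big\}.$$
The constant $A$ is finite by (H3) and the choice of $\sigma$. Let
$$\Omega_n=\{\gamma\in\mathbb C:\operatorname{dist}(\gamma,I_n)\ge K\}.$$
These sets decrease with $n$. Each contains the half-planes $|\operatorname{Re}\gamma|\ge K$, and $|\gamma|\ge K\ge1$ on each.

**Lemma 1.** *If $\gamma\in\Omega_n$ and $|\nu|\le n$, then*
$$\text{(i)}\quad\frac1{|P_\nu|}\le\frac{1+|y_\nu|}{|s_\nu|}\cdot\frac1{|\gamma|}\quad(\nu\ne0),\qquad\qquad\text{(ii)}\quad\frac1{|P_\nu|}\le\frac{M|\gamma|}K .$$

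*Proof.* For $\nu\ne0$ we have $|P_\nu|=|s_\nu|\delta$, where $\delta=|\gamma-iy_\nu|\ge K\ge1$. Since $|\gamma|\le\delta+|y_\nu|\le\delta(1+|y_\nu|)$, (i) follows.

We also get $|s_\nu|\le|P_\nu|/K$, which holds trivially for $\nu=0$. If $|s_\nu|\ge1$, this gives (ii). If $|s_\nu|\le1$, then (ii) follows from
$$|a|\le|P_\nu|+(1+|\gamma|)|s_\nu|\le\frac{K+1+|\gamma|}K\,|P_\nu|\le\frac{3|\gamma|}K\,|P_\nu| .\qquad\square$$

**Lemma 2.** *If $\gamma\in\Omega_N$, then*
$$S_N:=\sum_{n=1}^Ne^{\sigma n}\|u_n(\gamma)\|\le\frac{2A}{|\gamma|}.$$

*Proof.* We use induction, starting from $S_0=0$. Since $\Omega_N\subset\Omega_{N-1}$, we may assume $S_{N-1}\le2A/|\gamma|\le\rho$. By the definition of $G_n$,
$$\sum_{n=1}^Ne^{\sigma n}\|G_n\|\le\sum_{j\ge2}|g_j|S_{N-1}^j\le HS_{N-1}^2 .$$
In (5), estimate $L^{-1}F_n$ by (i) and $L^{-1}G_n$ by (ii). This gives
$$S_N\le\frac A{|\gamma|}+\frac{M|\gamma|}K\,H\Big(\frac{2A}{|\gamma|}\Big)^2=\frac A{|\gamma|}\Big(1+\frac{4AHM}K\Big)\le\frac{2A}{|\gamma|}.\qquad\square$$

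In particular,
$$\|u_n(\gamma)\|\le\frac{2A}{|\gamma|}\,e^{-\sigma n}\qquad\text{for all }\gamma\in\Omega_n.\tag{6}$$

### 3.3. Existence: proof of (a)

By (6), the series $u=\sum_nu_n$ converges absolutely and uniformly in $\mathcal A$ on $|\operatorname{Re}\gamma|>K$. Its sum is therefore holomorphic there, and Lemma 2 gives $\sum_n\|u_n\|\le2A/|\gamma|\le\rho$.

Rearranging an absolutely convergent series gives $\sum_nG_n=G(u)$. Since $L:\mathcal A\to C(\mathbb T^d)$ is bounded, we may sum the equations $Lu_n=F_n-G_n$, and we obtain (4).

For real $\gamma$ we have $P_{-\nu}=\overline{P_\nu}$, so every $u_n$ is real. Take $X(\varepsilon)=c+u(1/\varepsilon)$. $\square$

### 3.4. The Borel transform: proof of (b) and (c)

Let $\Gamma_n=\partial\Omega_n$, oriented counterclockwise around $I_n$, and put $Q=B+K$. This curve has length $4Bn^\tau+2\pi K\le2\pi Qn^\tau$. On it, $|\operatorname{Re}\zeta|\le K$ and $1\le|\zeta|\le Qn^\tau$. Define
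$$b_n(p)=\frac1{2\pi i}\oint_{\Gamma_n}e^{p\zeta}\,u_n(\zeta)\,\frac{d\zeta}\zeta,\qquad b=c+\sum_{n\ge1}b_n .$$
Each $b_n$ is entire. By (6), for all $k\ge0$ and $p\in\mathbb C$,
$$\|b_n^{(k)}(p)\|\le2A\,(Qn^\tau)^{k+1}\exp\big(-\sigma n+K|\operatorname{Re}p|+Qn^\tau|\operatorname{Im}p|\big).\tag{7}$$

*Convergence.* If $\tau=1$, then on the strip $|\operatorname{Im}p|<\sigma/(2Q)$,
$$\|b_n(p)\|\le2AQ\,ne^{-\sigma n/2}\,e^{K|\operatorname{Re}p|}.$$
So $b$ is holomorphic on this strip, with the bound stated in (c).

For general $\tau$, apply $z^m\le m!\,e^z$ with $z=\sigma n/(2\tau)$ to get
$$n^{\tau m}\le(2\tau/\sigma)^{\tau m}\,m!^\tau\,e^{\sigma n/2}.$$
Take $m=k+1$, use $(k+1)!\le2^kk!$, and sum (7) over $n$. It follows that $b$ is smooth on $\mathbb R$ and that, for some constant $C'$,
$$\|b^{(k)}(p)\|\le (C')^{k+1}k!^\tau e^{K|p|}\qquad(p\in\mathbb R,\ k\ge0).\tag{8}$$

*The Laplace integral.* Let $\pm\operatorname{Re}\gamma>K$. For $\zeta\in\Gamma_n$ we have $\int_0^{\pm\infty}e^{(\zeta-\gamma)p}\,dp=1/(\gamma-\zeta)$. Hence
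$$\int_0^{\pm\infty}e^{-\gamma p}\,b_n(p)\,dp=\frac1{2\pi i}\oint_{\Gamma_n}\frac{u_n(\zeta)}{\zeta}\,\frac{d\zeta}{\gamma-\zeta}=\frac{u_n(\gamma)}\gamma .$$
The last step is Cauchy's formula for the exterior of $\Gamma_n$, where $u_n(\zeta)/\zeta$ is holomorphic and vanishes at infinity. By (7) we may sum over $n$ under the integral. This proves (2).

*The expansion.* Integrating (2) by parts $N+1$ times gives
$$X(\varepsilon)-\sum_{k<N}\varepsilon^kX_k=\varepsilon^N\Big(X_N+\int_0^{\pm\infty}e^{-p/\varepsilon}\,b^{(N+1)}(p)\,dp\Big).$$
By (8), $\|X_N\|\le(C')^{N+1}N!^\tau$. If $|\operatorname{Re}\varepsilon^{-1}|\ge K+1$, the integral has norm at most $(C')^{N+2}(N+1)!^\tau$. This proves (3). Comparing with (a) gives $X_0=c$.

Finally, substitute $\sum_{k<N}\varepsilon^kX_k(\omega t)$, with $N\ge1$, into (1). The error is analytic in $\varepsilon$ at $0$. By (a) and (3), it is $O(\varepsilon^N)$ as $\varepsilon\to0$ along the real axis. Its Taylor coefficients of order less than $N$ therefore vanish. Since $N$ is arbitrary, the series solves (1) formally. $\square$

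### 3.5. Uniqueness: proof of (d)

Suppose two formal solutions as in (d) have difference $\sum_{j\ge k}\varepsilon^jw_j$, with $k\ge1$ and $w_k\not\equiv0$. Orders $k$ and $k+1$ of (1) give $\dot w_k=0$ and $\dot w_{k+1}=-aw_k$. Then $w_{k+1}$ is unbounded, a contradiction.

For true solutions, choose $r$ so that $|G'|\le|a|/2$ on $[-r,r]$. Let $\gamma$ be real with $\gamma^2>4|a|$. The roots $\lambda_1,\lambda_2$ of $\lambda^2+\gamma\lambda+a$ are then real, with product $a$. The difference $w$ of two solutions staying within $r$ of $c$ satisfies
$$(\partial_t-\lambda_1)(\partial_t-\lambda_2)w=h,\qquad|h|\le\tfrac12|a|\,|w| .$$
The function $\dot w+\gamma w$ has bounded derivative and bounded integrals over unit intervals. It is therefore bounded, and so is $\dot w$.

For bounded $v$ and real $\lambda\ne0$, integrating $(e^{-\lambda t}v)'$ from the end of $\mathbb R$ where $e^{-\lambda t}\to0$ gives $|\lambda|\sup|v|\le\sup|\dot v-\lambda v|$. Applying this twice,
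$$|a|\sup|w|\le\sup|h|\le\tfrac12|a|\sup|w| .$$
Hence $w=0$. The solution in (a) stays within $r$ of $c$ for small $\varepsilon$, so the proof is complete. $\square$

## 4. Comparison with the statements of [1]

**The domain in Theorem 3.** Apart from the origin, $\mathcal D_R$ is the union over $0<\lambda\le1$ of the sets
$$\{\varepsilon:\ 0<|\varepsilon|<\lambda R,\ \ |\operatorname{Re}\varepsilon|\ge\lambda|\operatorname{Im}\varepsilon|\}.$$
On such a set $|\operatorname{Re}\varepsilon|\ge\lambda|\varepsilon|/\sqrt2$, so
$$|\operatorname{Re}\varepsilon^{-1}|=\frac{|\operatorname{Re}\varepsilon|}{|\varepsilon|^2}>\frac1{\sqrt2\,R}.$$
Thus (a) gives Theorem 3 of [1] with $\varepsilon_0=R=1/(\sqrt2K)$. At $\varepsilon=0$ the solution is $x=c$.

**The periodic case.** Parts (a)–(d) with $d=\tau=1$ give Theorems 1 and 2 and Propositions 1 and 2 of [1]. It remains only to check the explicit threshold in Theorem 1. For $g(x)=x^2$ and $|f_\nu|\le Fe^{-\xi|\nu|}$, that threshold is
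$$\varepsilon_3=\frac{|\omega|}{4\mu\Phi},\qquad \mu=\max\Big\{1,\frac1{2c}\Big\},\qquad\Phi=\max\Big\{c,\ F\sum_{\nu\ne0}e^{-\xi|\nu|/2}\Big\}.$$

Take $\sigma=\xi/4$. For $|\operatorname{Re}\gamma|>1/\varepsilon_3$, put $\theta=1/|\omega\operatorname{Re}\gamma|$, so that $\theta<1/(4\mu\Phi)\le\frac12$. Then $|P_\nu|^{-1}\le\theta$ for $\nu\ne0$, and $|P_\nu|^{-1}\le\mu$ for all $\nu$. The induction of Lemma 2 becomes
$$S_N\le\theta\Phi+\mu S_{N-1}^2,$$
which gives $S_N\le2\theta\Phi$. As in Section 3.3, the same series then defines a holomorphic solution on $|\operatorname{Re}\varepsilon^{-1}|>1/\varepsilon_3$. This includes all real $\varepsilon$ with $0<|\varepsilon|<\varepsilon_3$.

## 5. Two remarks

**Weaker arithmetic conditions.** Part (a) needs only $s_\nu\ne0$ for $\nu\ne0$, and $A<\infty$. Indeed, Sections 3.1–3.3 are unchanged if $Bn^\tau$ is replaced by $\max_{0<|\nu|\le n}|y_\nu|$. So the proof also covers divisors with $|\omega\cdot\nu|^{-1}\le e^{o(|\nu|)}$, as in [4]. It does not give the larger domain of [5].

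**The exponent $\tau$ is optimal under (H1)–(H3).** Suppose that $|s_\nu|\le C_1|\nu|^{-\tau}$ for infinitely many $\nu$. Take $g(x)=x$, $f_0=0$, and $f_\nu=e^{-|\nu|}$ for $\nu\ne0$. The solution has Fourier coefficients $f_\nu/P_\nu$, so
$$(X_k)_\nu=\frac{f_\nu\,(iy_\nu)^{k-1}}{is_\nu}\qquad(k\ge1,\ \nu\neq0).$$
For large $\nu$ as above, $|y_\nu|\ge1/(2|s_\nu|)$. Choosing $k=|\nu|$ gives
$$\|X_k\|\ge(2eC_1)^{-k}\,k!^\tau$$
for infinitely many $k$. Hence $\tau$ cannot be lowered in (3). If $\tau>1$, the Borel series of this example has radius of convergence zero in $\mathcal A$, so the assumption $\tau=1$ in (c) cannot be dropped.
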